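# Cutting a loop: a short proof of Oyono-Oyono's decomposition theorem for groupoid crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oyono-Oyono used controlled K-theory to prove that K-theory isomorphisms between reduced groupoid crossed products persist under coarse decomposition. We give a short proof in ordinary K-theory. An explicit polynomial formula deforms a loop of invertibles into two paths, one in each piece of the decomposition. The proof needs no controlled K-groups, no Mayer–Vietoris boundary map and no almost central partition of unity. It also removes the hypothesis that the subgroupoids be relatively clopen.

## 1. The theorem and earlier work

Throughout, $G$ is a locally compact Hausdorff groupoid with a Haar system, unit space $X$, and source and range maps $s,r$. We fix a homomorphism $f\colon A\to B$ of $G$-algebras in the sense of [LG]. No countability or separability is assumed. Call an open subgroupoid $H\subseteq G$ **good** if
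$$f_H\colon A\rtimes_r H\to B\rtimes_r H$$
induces an isomorphism on $K_0$ and on $K_1$.

### The known result

We recall the definitions of [O].

- An open subgroupoid with unit space $Y$ is *relatively clopen* if it is closed in $s^{-1}(Y)$.
- A *$G$-order* is a set $R=R^{-1}\subseteq G$ containing $s(R)$, such that $R\cap s^{-1}(Z)$ is compact for every compact $Z\subseteq X$.
- Let $\mathcal D$ be a set of open subgroupoids. A subgroupoid $H$ is *$\mathcal D$-decomposable* if, for every $G$-order $R$, its unit space has an open cover $V_1,V_2$ with a subordinate partition of unity, and there are $H_1,H_2\in\mathcal D$ with
$$R\cap s^{-1}(V_i)\cap H\subseteq H_i\subseteq H\qquad(i=1,2).$$
- $\widehat{\mathcal D}$ is the smallest set of open subgroupoids that contains $\mathcal D$ and every $\widehat{\mathcal D}$-decomposable subgroupoid. The groupoid $G$ has *finite $\mathcal D$-complexity* if $G\in\widehat{\mathcal D}$.

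**Theorem A** (Oyono-Oyono [O, Theorem 5.1]). *Let $\mathcal D$ be a set of relatively clopen subgroupoids of $G$, closed under taking relatively clopen subgroupoids. If every member of $\mathcal D$ is good and $G$ has finite $\mathcal D$-complexity, then $G$ is good.*

The proof in [O] develops the cut-and-paste method of Yu [Y] and Guentner–Willett–Yu [GWY]. It shows that decompositions give controlled Mayer–Vietoris pairs, imports the controlled Mayer–Vietoris sequence of [OY, D], and then runs a quantitative five lemma.

The simplest related argument that I know is Willett's. He proves, without controlled K-groups, a vanishing theorem for C\*-algebras with an "approximate ideal structure" [W, Theorem 1.2]. His proof builds boundary classes from approximate lifts and almost idempotents [W, §§2–3]. It requires an almost central partition of unity, which he obtains for étale groupoid C\*-algebras in [W, Appendix B]. Reaching Theorem A by that route would need both parts, with the second extended to general crossed products. The introduction of [W] asks for softer arguments.

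### What is new

The main contribution is the proof in Section 3, which replaces this machinery and uses no result from the papers just discussed. It also gives a more general statement.

Say that open subgroupoids $H_1,H_2$ **split** a set $Q\subseteq G$ if each fibre $Q\cap s^{-1}(x)$ is contained in $H_1$ or is contained in $H_2$. Say that an open subgroupoid $H$ **splits over** a family $\mathcal M$ if every compact $Q\subseteq H$ is split by two members of $\mathcal M$ contained in $H$. Let $\overline{\mathcal D}$ be the smallest set of open subgroupoids that contains $\mathcal D$ and every open subgroupoid that splits over $\overline{\mathcal D}$.

**Theorem B.** *Let $\mathcal D$ be any set of open subgroupoids of $G$. Suppose that $H_1\cap\dots\cap H_k$ is good for all $k\ge1$ and all $H_1,\dots,H_k\in\mathcal D$. Then every member of $\overline{\mathcal D}$ is good.*

Thus the subgroupoids need only be open, only compact sets need be decomposed, and no partition of unity is assumed. We check in Section 4 that Theorem A is a special case.

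## 2. Standard facts

### K-theory

For a C\*-algebra $E$, let $E^+$ be $E$ with a new unit adjoined. Let $GL_n(E)$ be the group of invertible elements of $M_n(E^+)$ lying in $1+M_n(E)$. If $E'\subseteq E$ is a C\*-subalgebra, spectral permanence gives
$$GL_n(E')=GL_n(E)\cap(1+M_n(E')).$$

Write $\Sigma E=C_0((0,1),E)$. For a homomorphism $\varphi\colon E\to E'$, write
$$\operatorname{Cone}(\varphi)=\{(a,b)\in E\oplus C_0((0,1],E') : b(1)=\varphi(a)\}.$$
We use Bott periodicity and the mapping cone sequence in the following forms [B, §§8, 9, 15.3].

**(K1)** $K_1(E)=\varinjlim\pi_0\,GL_n(E)$ and $K_0(E)\cong\varinjlim\pi_1(GL_n(E),1)$. Suspension interchanges $K_0$ and $K_1$.

**(K2)** $\varphi$ induces an isomorphism on $K_*$ if and only if $K_*(\operatorname{Cone}(\varphi))=0$.

### Crossed products

Let $A$ be any $G$-algebra, with action $\alpha$. For an open subgroupoid $H$, let $C_c(H;A)$ be the convolution algebra of continuous sections $\gamma\mapsto a(\gamma)\in A_{r(\gamma)}$ with compact support in $H$. The reduced norm on $C_c(G;A)$ is $\sup_x\|\pi_x(a)\|$. Here $\pi_x$ acts on the Hilbert $A_x$-module $L^2(s^{-1}(x),\lambda_x)\otimes A_x$ by
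$$(\pi_x(a)\xi)(\gamma)=\int\alpha_{\gamma^{-1}}\big(a(\gamma\eta^{-1})\big)\,\xi(\eta)\,d\lambda_x(\eta),\tag{1}$$
where $(\lambda_x)$ is the associated right Haar system. We need three routine consequences, and recall their proofs for completeness.

**(C1)** *A function $h\in C_b(X)$ is a multiplier of $A\rtimes_rG$ of norm at most $\|h\|_\infty$, with $(ah)(\gamma)=a(\gamma)h(s(\gamma))$.*

Indeed, in (1) it acts as multiplication by $h\circ r$.

**(C2)** *For an open subgroupoid $H$, the algebra $A\rtimes_rH$ is the closure of $C_c(H;A)$ in $A\rtimes_rG$. It contains every $a\in C_c(G;A)$ that vanishes outside $H$.*

For $a\in C_c(H;A)$, the operator (1) is the direct sum of zero and its restrictions to the open cosets $H\eta\subseteq s^{-1}(x)$. Translation by $\eta$ identifies such a restriction with the regular representation of $H$ at $r(\eta)$. Every unit of $H$ occurs, so the two reduced norms agree.

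If $a$ only vanishes outside $H$, then $\{\gamma:\|a(\gamma)\|\ge\varepsilon\}$ is a compact subset of $H$. Cutting off, we see that $a$ is a uniform limit of elements of $C_c(H;A)$ supported in $\operatorname{supp}a$. It is therefore also their limit in norm.

**(C3)** *$\operatorname{Cone}(f)\rtimes_rH\cong\operatorname{Cone}(f_H)$. In particular, taking the map $0\to B$, we have $(\Sigma B)\rtimes_rH\cong\Sigma(B\rtimes_rH)$ for every $G$-algebra $B$.*

Here $\operatorname{Cone}(f)$ has the componentwise action and has fibres $\operatorname{Cone}(f_x)$. A compactly supported section is a pair $(a,(b_t)_t)$, and by (1) its reduced norm is $\max(\|a\|,\sup_t\|b_t\|)$. So $\operatorname{Cone}(f)\rtimes_rH$ embeds isometrically in $\operatorname{Cone}(f_H)$. The image contains $(a,t\mapsto tf_H(a))$ and $(0,t\mapsto\phi(t)b)$ for all $a\in C_c(H;A)$, $b\in C_c(H;B)$ and $\phi\in C_0(0,1)$. These elements span a dense subspace.

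## 3. Cutting a loop

**Proposition.** *Let $A$ be a $G$-algebra and $H$ an open subgroupoid. Suppose that every compact subset of $H$ is split by open subgroupoids $H_1,H_2\subseteq H$ with*
$$K_0(A\rtimes_rH_1)=K_0(A\rtimes_rH_2)=K_1\big(A\rtimes_r(H_1\cap H_2)\big)=0.$$
*Then $K_0(A\rtimes_rH)=0$.*

*Proof.* Put $E=A\rtimes_rH$, and let $\ell\colon[0,1]\to GL_n(E)$ be a loop based at $1$. By (K1), we must contract $\ell$ after enlarging $n$. The idea is to replace the time parameter $t\in[0,1]$ by a function $h\colon X\to[0,1]$.

All homotopies of paths fix the endpoints. Products over $j$ are taken in the order $j=1,\dots,N$.

**Step 1: make the loop polynomial.** Choose $N$ such that $\|\ell(t)^{-1}\ell(t')-1\|\le\frac12$ whenever $|t-t'|\le1/N$. Put
$$x_j(t)=\ell\big(\tfrac{(j-1)t}{N}\big)^{-1}\ell\big(\tfrac{jt}{N}\big)-1,\qquad b_j=x_j(1).$$
Then $\ell(t)=\prod_j(1+x_j(t))$, with $x_j(0)=0$ and $\|x_j(t)\|\le\frac12$. Deforming each $x_j(t)$ linearly to $tb_j$ keeps every factor invertible. Hence $\ell$ is homotopic to the loop
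$$t\mapsto\prod_j(1+tb_j),\qquad\text{and}\qquad\prod_j(1+b_j)=1.$$

**Step 2: replace $t$ by a function.** Let $P$ be the convex set of continuous functions $X\to[0,1]$, with the supremum metric. Identify $t\in[0,1]$ with a constant function. For $h\in P$, put
$$U(h)=\prod_j(1+b_jh).$$
By (C1), $\|b_jh\|\le\frac12$. So $U(h)\in GL_n(E)$ and $\|U(h)^{-1}\|\le2^N$.

For $a_1,\dots,a_N\in M_n(C_c(H;A))$, put
$$W(h)=\prod_j(1+a_jh)-\Big(\prod_j(1+a_j)-1\Big)h.\tag{2}$$
Then $W(0)=W(1)=1$. As the $a_j$ tend to the $b_j$, $W(h)$ tends to $U(h)$ uniformly on $P$. Fix the $a_j$ so that $\|W(h)-U(h)\|<2^{-N}$ for all $h\in P$. The segment from $U(h)$ to $W(h)$ then lies in $GL_n(E)$. Thus $W\colon P\to GL_n(E)$ is a continuous map, and $\ell$ is homotopic to $t\mapsto W(t)$.

**Step 3: locate the support of $W(h)-1$.** Choose a compact set $S=S^{-1}\subseteq H$ containing the supports of all the $a_j$. Let
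$$Q=S\cup S^2\cup\dots\cup S^N,$$
and let $H_1,H_2$ split this compact set as in the hypothesis. The sets
$$F_i=s(Q\setminus H_i)\qquad(i=1,2)$$
are compact. They are disjoint by the definition of splitting.

*Claim. If $h\in P$ is identically $0$ on $F_i$, or identically $1$ on $F_i$, then the compactly supported section $W(h)-1$ vanishes outside $H_i$.*

Expanding (2), we find that $W(h)-1$ is the sum of the terms
$$(a_{j_1}h)\cdots(a_{j_m}h)-(a_{j_1}\cdots a_{j_m})h,\qquad j_1<\dots<j_m,\quad 2\le m\le N.$$
The value of the convolution $a_{j_1}\cdots a_{j_m}$ at $\gamma$ is an integral over factorizations $\gamma=\gamma_1\cdots\gamma_m$ with all $\gamma_k\in S$. The value of the displayed term is the same integral, with the integrand multiplied by the scalar
$$h(y_1)\cdots h(y_m)-h(y_m),\qquad\text{where }y_k=s(\gamma_k).\tag{3}$$

Suppose that $\gamma\notin H_i$, and consider such a factorization. Then $\gamma\in Q\setminus H_i$, so $y_m\in F_i$. For $k<m$, the two arrows
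$$\gamma_1\cdots\gamma_k\qquad\text{and}\qquad(\gamma_{k+1}\cdots\gamma_m)^{-1}$$
lie in $Q$ and have source $y_k$. They cannot both lie in the subgroupoid $H_i$, since $\gamma$ does not. So $y_k\in F_i$ as well. Hence the numbers $h(y_k)$ are all $0$ or all $1$, and (3) vanishes. This proves the claim.

**Step 4: cut the loop.** Write $E_i=A\rtimes_rH_i$ and $E_{12}=A\rtimes_r(H_1\cap H_2)$. By Urysohn's lemma there is $h\in P$ with $h=0$ on $F_1$ and $h=1$ on $F_2$.

Since $P$ is convex, the segment from $0$ to $1$ is homotopic in $P$ to the broken line from $0$ to $h$ to $1$. Applying $W$, we see that $\ell$ is homotopic to the concatenation $p_1*p_2$ of the paths
$$p_1(t)=W(th),\qquad p_2(t)=W\big(h+t(1-h)\big).$$
Now $th=0$ on $F_1$, and $h+t(1-h)=1$ on $F_2$. By the claim, (C2) and spectral permanence, $p_i$ is a path in $GL_n(E_i)$. At the point where the paths meet, $W(h)-1$ vanishes outside $H_1$ and outside $H_2$. So $W(h)\in GL_n(E_{12})$.

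Since $K_1(E_{12})=0$, after enlarging $n$ there is a path $q$ in $GL_n(E_{12})$ from $W(h)$ to $1$. Let $\bar q$ be its reverse. Then
$$\ell\simeq(p_1*q)*(\bar q*p_2).$$
The first bracket is a loop in $GL_n(E_1)$, and the second is a loop in $GL_n(E_2)$. Since $K_0(E_1)=K_0(E_2)=0$, both contract after enlarging $n$ again. Hence so does $\ell$. ∎

Two features explain why no further estimates are needed. The element $U(h)$ is invertible for every $h\in P$, whether or not $h$ almost commutes with the $b_j$. Also, the path $q$ and the two contractions are never cut, so their supports need no control.

## 4. Proofs of the theorems

**Proof of Theorem B.** By (K2) and (C3), an open subgroupoid $H$ is good exactly when $K_*(\operatorname{Cone}(f)\rtimes_rH)=0$. Apply the Proposition to the $G$-algebras $\operatorname{Cone}(f)$ and $\Sigma\operatorname{Cone}(f)$. By (K1) and (C3), we obtain:

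> $(*)$ An open subgroupoid $H$ is good if each of its compact subsets is split by open subgroupoids $H_1,H_2\subseteq H$ such that $H_1$, $H_2$ and $H_1\cap H_2$ are good.

Call a family of open subgroupoids *admissible* if the intersection of every nonempty finite subfamily is good. The family $\mathcal D$ is admissible, and so is the union of any chain of admissible families. By Zorn's lemma, $\mathcal D$ is contained in a maximal admissible family $\mathcal M$.

Suppose that $H$ splits over $\mathcal M$. Let $L$ be either $G$ or an intersection of finitely many members of $\mathcal M$. Any compact $Q\subseteq H\cap L$ is split by some $H_1,H_2\in\mathcal M$ contained in $H$. It is then also split by $H_1\cap L$ and $H_2\cap L$. These two subgroupoids and their intersection are good, because $\mathcal M$ is admissible. By $(*)$, $H\cap L$ is good.

Thus $\mathcal M\cup\{H\}$ is admissible, and maximality gives $H\in\mathcal M$. It follows that $\overline{\mathcal D}\subseteq\mathcal M$. So every member of $\overline{\mathcal D}$ is good. ∎

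**Proof of Theorem A.** Let $H_1,H_2\in\mathcal D$ have unit spaces $Y_1,Y_2$. The open subgroupoid $H_1\cap H_2$ is closed in $s^{-1}(Y_1\cap Y_2)$. So it is relatively clopen, both in $G$ and in $H_1$, and it belongs to $\mathcal D$. (If it is empty, it is trivially good.) Hence Theorem B applies to $\mathcal D$, and it remains to check that $\widehat{\mathcal D}\subseteq\overline{\mathcal D}$.

Let $H$ be $\overline{\mathcal D}$-decomposable, and let $Q\subseteq H$ be compact. Then $R=Q\cup Q^{-1}\cup s(Q)\cup r(Q)$ is a $G$-order. Take the corresponding $V_1,V_2$ and $H_1,H_2\in\overline{\mathcal D}$. Each $x\in s(Q)$ lies in some $V_i$, and then
$$Q\cap s^{-1}(x)\subseteq R\cap s^{-1}(V_i)\cap H\subseteq H_i.$$
So $H_1,H_2$ split $Q$. Taking $Q$ to be a single point also shows that $H$ is open. Therefore $H$ splits over $\overline{\mathcal D}$, and $H\in\overline{\mathcal D}$.

By minimality, $\widehat{\mathcal D}\subseteq\overline{\mathcal D}$. In particular $G\in\overline{\mathcal D}$, so $G$ is good. ∎

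**Credit for ideas.** Reducing an isomorphism to the vanishing of an obstruction group, and then inducting over decompositions, is the strategy of [Y] and [GWY]. That such vanishing can be proved in ordinary K-theory is due to Willett [W]. Writing a path of invertibles as a product of factors close to $1$ is classical, and inserting the path $q$ is the usual step in van Kampen's theorem. The new ingredient is the map $W$ in (2), which is invertible on the whole convex set $P$ and has the exact support property of Step 3.

## References

[B] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., MSRI Publications 5, Cambridge University Press, 1998.

[D] C. Dell'Aiera, *Controlled K-theory for groupoids and applications to coarse geometry*, arXiv:1710.06099.

[GWY] E. Guentner, R. Willett and G. Yu, *Dynamical complexity and controlled operator K-theory*, arXiv:1609.02093.

[LG] P.-Y. Le Gall, *Théorie de Kasparov équivariante et groupoïdes. I*, K-Theory 16 (1999), 361–390.

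[O] H. Oyono-Oyono, *Groupoids decomposition, propagation and operator K-theory*, Groups Geom. Dyn. 17 (2023), 751–804. Numbering follows arXiv:2010.01827.

[OY] H. Oyono-Oyono and G. Yu, *Quantitative K-theory and the Künneth formula for operator algebras*, arXiv:1608.02725.

[W] R. Willett, *Approximate ideal structures and K-theory*, New York J. Math. 27 (2021), 1–52; arXiv:1908.09241.

[Y] G. Yu, *The Novikov conjecture for groups with finite asymptotic dimension*, Ann. of Math. 147 (1998), 325–355.
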